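\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newenvironment{demo}[1][Proof]{\noindent\emph{\textbf{#1:}}}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An elementary proof that generic synchrony patterns are balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}
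\maketitle

\begin{abstract}
In a coupled cell network, a directed graph with typed cells and arrows
prescribes the form of an ordinary differential equation $\dot x=f(x)$.
Joly and Percie du Sert proved that, when $f$ is generic, every solution has a
balanced synchrony pattern on every open time interval. Their proof rests on a
Sard--Smale theorem for left-Fredholm maps between Banach manifolds.

We give a short proof of the same theorem, for all networks and all
regularities $\Cc^k$, $k\geq 1$, without any transversality or Fredholm theory.
A Baire argument shows that, for a generic $f$, all the solutions persist under
perturbation together with their synchronies. Such a solution must have a
balanced pattern, because a $\Cc^1$ map cannot fill an open set in a space of
larger dimension.
\end{abstract}

\section{Introduction}

We begin with an informal account of the theorem and of its proof, based on an
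example. The precise statement is Theorem~\ref{th_main}, and the whole proof is
contained in Sections~\ref{sect_tools}--\ref{sect_traj}.

\medskip

\noindent{\bf $\rhd$ Networks and synchrony}\\
Consider three cells with real states, driven by
\begin{equation}\label{eq_example}
\dot x_1=u(x_1,x_3),\qquad \dot x_2=u(x_2,x_3),\qquad \dot x_3=v(x_3,x_2).
\end{equation}
The network fixes the shape of these equations and leaves the functions $u$ and
$v$ free. The cells $1$ and $2$ obey the same law and receive the same input, so
the equality $x_1=x_2$ is preserved whatever $u$ and $v$ are. Such a synchrony
is called \emph{balanced}. The equality $x_1=x_3$ is not balanced: it can last
only if $u(x_1,x_3)$ and $v(x_3,x_2)$ happen to agree along an arc of
trajectory. The main theorem of \cite{JP} says that these coincidences are
exceptional.

\begin{result}[Joly and Percie du Sert]
In any network, a generic vector field compatible with the network has no
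solution with an unbalanced synchrony pattern on an open interval of times.
\end{result}

\noindent{\bf $\rhd$ The idea of the proof}\\
Suppose that \eqref{eq_example} has a solution $x$ with $x_1=x_3$ on $[0,\tau]$.
The vector fields having such a solution in a given closed ball of curves form a
closed set. Countably many balls are enough, and a generic vector field lies on
the boundary of none of the corresponding closed sets. We may therefore assume
that $x$ \emph{persists}: if $v$ is replaced by $v+\phi$ with $\phi$ small, there
is still a solution $y$ close to $x$ with $y_1=y_3$. It satisfies
\begin{gather}
\dot y_1=u(y_1,y_3),\qquad \dot y_2=u(y_2,y_3),\qquad \dot y_3=u(y_1,y_3),
\label{eq_example2}\\
\phi(y_3,y_2)=u(y_1,y_3)-v(y_3,y_2).\label{eq_example3}
\end{gather}
The perturbation $\phi$ is absent from \eqref{eq_example2}. If $(x_3,x_2)$ moves,
take four points on its path and let $\phi$ be equal to arbitrary small constants
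$w_0,\ldots,w_3$ near them. By \eqref{eq_example2} and \eqref{eq_example3}, these
four free numbers are $\Cc^1$ functions of the three coordinates of $y(0)$, which
is absurd. The cells that do not move are handled by a second count of
dimensions, with constant perturbations.

\medskip

\noindent{\bf $\rhd$ Previous works}\\
The formalism comes from Golubitsky, Stewart, Pivato and T\"or\"ok
\cite{SGP,GST}. The question was first studied for \emph{rigid} patterns, those
of a hyperbolic equilibrium or periodic orbit that survive all small admissible
perturbations. Rigid patterns of equilibria are balanced by \cite{GST}, and
Stewart \cite{Stewart_eq} gave another proof with Sard's theorem. Periodic orbits
are treated in \cite{GRW} for a large class of networks, and in \cite{Stewart}
for all networks under a stronger hyperbolicity assumption. Generic statements
covering all solutions were obtained by Joly \cite{RJ} for fully inhomogeneous
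networks, and then in general by Joly and Percie du Sert \cite{JP}, whose article
is the published form of results of the thesis \cite{Maxime}.

We know of no other proof of the general theorem. The one of \cite{JP} applies
Henry's transversality theorem \cite{Henry} to three separate problems. Two of
them are set in spaces of curves. They require the stability of left-Fredholm
operators under compact perturbations, as well as infinite-dimensional families
of vector fields satisfying a cone estimate. None of this is needed below, and no
result of \cite{JP} is used. From analysis we take only Ascoli's theorem, the
$\Cc^1$ flow of a $\Cc^1$ vector field and the covering argument of
Lemma~\ref{lemma_dim}.

Several ideas are borrowed. The Baire argument is an adaptation of Fort's theorem
that all the fixed points of a generic map are essential \cite{Fort}. Splitting a
synchronous system into an ODE and a constraint, and perturbing the constraint
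alone, is Stewart's method of overdetermined ODEs \cite{Stewart}. Symmetrized
bump functions and the choice of a time at which the pattern is locally constant
appear in \cite{Stewart,JP}. The count for stationary cells is the one behind
\cite{Stewart_eq} and \cite[Proposition 5.1]{JP}, and reducing to it by showing
that stationary cells have stationary inputs follows \cite{JP}. Sampling a
trajectory at more times than there are state variables is familiar from
observability theory \cite{Aeyels}. What is new here, to our knowledge, is that
generic persistence, combined with a count of initial data, can replace both the
hyperbolicity of \cite{Stewart} and the transversality of \cite{JP}.

\section{Definitions, notations and main result}\label{sect_notations}

The framework is that of \cite[Section 2]{JP}. All finite-dimensional spaces
carry the supremum norm.

\subsection{Networks and admissible vector fields}

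A {\bf network with types} $\Gc$ is a finite directed graph, possibly with loops
and multiple arrows, in which every cell and every arrow has a type. Arrows of
the same type have heads of the same type and tails of the same type. We write
$T(a)$ for the tail of an arrow $a$ and $I(c)$ for the set of arrows with head
$c$. The {\bf input cells} of $c$ are the $T(a)$ with $a\in I(c)$. If the cells
$c$ and $e$ have the same type, $B(c,e)$ is the set of {\bf input isomorphisms},
that is of type-preserving bijections $I(c)\to I(e)$. Otherwise, $B(c,e)$ is
empty.

Each cell has a state space $X_c=\RR^{d_c}$, where $d_c\geq 1$ depends only on the
type of $c$, and we set $X=\prod_c X_c=\RR^d$. The part of a state $z\in X$ seen
by the cell $c$ is
$$\xi_c(z):=\big(z_c,(z_{T(a)})_{a\in I(c)}\big)~\in~
Y_c:=X_c\times\prod_{a\in I(c)}X_{T(a)}.$$
Each $\beta\in B(c,e)$ induces a linear isomorphism
$$\beta^*:Y_e\to Y_c,\qquad
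\beta^*\big(u,(v_b)_{b\in I(e)}\big)=\big(u,(v_{\beta(a)})_{a\in I(c)}\big),$$
and $(\gamma\beta)^*=\beta^*\gamma^*$ for $\gamma\in B(e,e')$.

\begin{defi}
A vector field $f\in\Cc^k(X,X)$ is {\bf admissible} if there are functions
$\hat f_c:Y_c\to X_c$ such that
$$f_c=\hat f_c\circ\xi_c\qquad\text{and}\qquad\hat f_e=\hat f_c\circ\beta^*$$
for all cells $c,e$ and all $\beta\in B(c,e)$. These vector fields form the space
$\Cc^k_\Gc$.
\end{defi}

Let $\|g\|_{\Cc^k}=\sum_{|\alpha|\leq k}\sup_X\|\partial^\alpha g\|\in[0,\infty]$.
We equip $\Cc^k_\Gc$ with the complete metric $\min(1,\|f-g\|_{\Cc^k})$, which
defines the ``extended topology'' of \cite{JP}. A subset of $\Cc^k_\Gc$ is
{\bf generic} if its complement is covered by countably many closed sets with
empty interior.

\subsection{Colorings and synchrony patterns}

A {\bf coloring} is an equivalence relation $\bowtie$ on the cells, and its
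classes are the colors. If $c\bowtie e$, we set
$$B_{\bowtie}(c,e):=\{\beta\in B(c,e)~:~T(a)\bowtie T(\beta(a))
\text{ for all }a\in I(c)\},$$
and otherwise $B_{\bowtie}(c,e):=\emptyset$. We write $c\equiv e$ when
$B_{\bowtie}(c,e)\neq\emptyset$. Identities, inverses and compositions of
color-preserving isomorphisms preserve the colors. Hence $\equiv$ is an
equivalence relation, and each color is a union of classes of $\equiv$.

\begin{defi}
The coloring $\bowtie$ is {\bf balanced} if $c\bowtie e$ implies $c\equiv e$.
\end{defi}

The {\bf synchrony patterns} of a state $p\in X$ and of a curve $x:J\to X$ are
the colorings
$$c\bowtie_p e\iff p_c=p_e,\qquad\quad
c\bowtie_{x,J}e\iff x_c(t)=x_e(t)\text{ for all }t\in J.$$
These equalities require $d_c=d_e$, but the types of $c$ and $e$ may differ. To
the pattern ${\bowtie}={\bowtie_p}$ we attach the vector space
$$V:=\{z\in X~:~z_c=z_e\text{ whenever }c\bowtie e\}.$$
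Comparing the coordinates, we see that every $\beta\in B(c,e)$ satisfies
\begin{equation}\label{eq_dichotomy}
\left\{\begin{array}{ll}
\beta^*\xi_e(z)=\xi_c(z)\text{ for all }z\in V&\text{ if }\beta\in B_{\bowtie}(c,e),\\[1mm]
\beta^*\xi_e(p)\neq\xi_c(p)&\text{ if }\beta\notin B_{\bowtie}(c,e).
\end{array}\right.
\end{equation}

\subsection{Main result}

The following statement is \cite[Theorem 2.17]{JP}.

\begin{theorem}\label{th_main}
Let $\Gc$ be a network with types and let $k\geq 1$. There is a generic set
$\Gg\subset\Cc^k_\Gc$ with the following property. If $f\in\Gg$ and if $x$ solves
$\dot x=f(x)$ on a non-empty open interval $J$, then $\bowtie_{x,J}$ is balanced.
\end{theorem}

\section{Genericity tools}\label{sect_tools}

\subsection{Counting dimensions}

The first tool is the classical easy case of Sard's theorem.

\begin{lemma}\label{lemma_dim}
Let $\Omega\subset\RR^n$ be open and let $\Psi\in\Cc^1(\Omega,\RR^m)$. If
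$\Psi(\Omega)$ has non-empty interior, then $m\leq n$.
\end{lemma}
\begin{demo}
Assume that $m>n$. The map $\Psi$ is Lipschitz on any compact cube
$Q\subset\Omega$. Cutting $Q$ into $N^n$ equal cubes shows that $\Psi(Q)$ has
measure $O(N^{n-m})$, hence measure zero. Countably many such cubes cover
$\Omega$, so $\Psi(\Omega)$ has measure zero.
\end{demo}

\subsection{Generic persistence of solutions}

For $x\in\Cc^0([0,\tau],X)$, let $\Pc(x)$ be the set of the curves
$y\in\Cc^0([0,\tau],X)$ such that, for all cells $c$ and $e$,
\begin{itemize}
\item if $x_c=x_e$ on $[0,\tau]$, then $y_c=y_e$ on $[0,\tau]$;
\item if $x_c$ is constant, then $y_c$ is constant (possibly with another value).
\end{itemize}
This is a closed subspace containing $x$. For a given $\tau$, only finitely many
subspaces arise in this way.

\begin{defi}
Let $f\in\Cc^k_\Gc$. A solution $x:[0,\tau]\to X$ of $\dot x=f(x)$ is
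{\bf persistent} if, for each $\varepsilon>0$, there is a neighborhood of $f$ in
$\Cc^k_\Gc$ in which every vector field has a solution $y\in\Pc(x)$ with
$\|y-x\|_\infty<\varepsilon$.
\end{defi}

The solution $y$ need not be unique, nor depend continuously on the vector field.

\begin{prop}\label{prop_persist}
There is a generic set $\Gg\subset\Cc^k_\Gc$ such that, for $f\in\Gg$ and
$\tau>0$ rational, every solution of $\dot x=f(x)$ on $[0,\tau]$ is persistent.
\end{prop}
\begin{demo}
Consider the sets $K=\Pc\cap\Bc\subset\Cc^0([0,\tau],X)$, where $\tau>0$ is
rational, $\Pc$ is one of the above subspaces, and $\Bc$ is a closed ball of
rational radius centered at a polynomial curve with rational coefficients. There
are countably many of them. Let $\Fc_K$ be the set of the $f\in\Cc^k_\Gc$ having a
solution that belongs to $K$.

The set $\Fc_K$ is closed. Indeed, let $f_n\to f$ and let $y_n\in K$ solve
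$\dot y_n=f_n(y_n)$. The curves $y_n$ stay in a fixed compact set, on which
$f_n\to f$ uniformly, so their derivatives are uniformly bounded. By Ascoli's
theorem, a subsequence converges uniformly to some $y\in K$. Taking the limit in
$y_n(t)=y_n(0)+\int_0^tf_n(y_n(s))\,{\rm d}s$ gives $\dot y=f(y)$.

The boundary of a closed set is closed and has empty interior, so
$$\Gg:=\Cc^k_\Gc\setminus\bigcup_K\partial\Fc_K$$
is generic. Let $f\in\Gg$, let $x$ be a solution on $[0,\tau]$ and let
$\varepsilon>0$. Choose one of the balls $\Bc$ containing $x$ and of diameter less
than $\varepsilon$, and set $K=\Pc(x)\cap\Bc$. Then $f$ belongs to $\Fc_K$ but not
to its boundary. Thus $\Fc_K$ is a neighborhood of $f$, and it has the required
property.
\end{demo}

\section{Constructing the perturbations}\label{sect_perturb}

Fix a state $p\in X$. Let ${\bowtie}={\bowtie_p}$, and let $\equiv$ and $V$ be as
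in Section~\ref{sect_notations}. For each cell $c$, let $E_c:X_c\to X$ be the
linear map given by
$$(E_cu)_e=u\text{ if }e\equiv c,\qquad (E_cu)_e=0\text{ otherwise}.$$
The next lemma says that, in $V$ and close to $p$, the equations of one class of
$\equiv$ can be perturbed without affecting the others.

\begin{lemma}\label{lemma_perturb}
There are an open neighborhood $U$ of $p$ in $V$ and, for each cell $c$, a linear
map $G_c:\Cc^\infty(Y_c,X_c)\to\Cc^k_\Gc$ such that, for all $\phi$, we have
$\|G_c\phi\|_{\Cc^k}<\infty$ and
\begin{equation}\label{eq_perturb}
(G_c\phi)(z)=E_c\,\phi(\xi_c(z))\qquad\text{for all }z\in U.
\end{equation}
\end{lemma}
\begin{demo}
It is enough to treat one cell $c$, and then to intersect the neighborhoods.
Choose a smooth compactly supported function $\chi:Y_c\to\RR$, equal to $1$ near
$\xi_c(p)$, and equal to $0$ near each of the finitely many points
$\beta^*\xi_e(p)$ that differ from $\xi_c(p)$, where $e$ is any cell and
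$\beta\in B(c,e)$. Let $m=\sharp B_{\bowtie}(c,c)\geq 1$ and define $g=G_c\phi$ by
$$g_e=\hat g_e\circ\xi_e,\qquad
\hat g_e=\frac1m\sum_{\beta\in B(c,e)}(\chi\phi)\circ\beta^*,$$
an empty sum being zero. This vector field is smooth and is bounded with all its
derivatives. It is admissible: if $\gamma\in B(e,e')$, then
$\beta\mapsto\gamma\beta$ is a bijection from $B(c,e)$ onto $B(c,e')$, so
$\hat g_e\circ\gamma^*=\hat g_{e'}$.

By \eqref{eq_dichotomy}, for $z$ in a neighborhood of $p$ in $V$ that does not
depend on $\phi$, the term $(\chi\phi)(\beta^*\xi_e(z))$ equals $\phi(\xi_c(z))$
if $\beta\in B_{\bowtie}(c,e)$ and vanishes otherwise. If $e\not\equiv c$, the set
$B_{\bowtie}(c,e)$ is empty. If $e\equiv c$, it is of the form
$\beta_0B_{\bowtie}(c,c)$ and has $m$ elements. This gives \eqref{eq_perturb}.
\end{demo}

\section{Synchrony of persistent trajectories}\label{sect_traj}

We keep the notations of Section~\ref{sect_perturb}.

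\begin{prop}[Persistent synchrony is balanced]\label{prop_balanced}
Let $f\in\Cc^k_\Gc$ and let $x:[0,\tau]\to U$ be a persistent solution of
$\dot x=f(x)$. Then $\bowtie$ is balanced. Moreover, the set $S$ of the cells $c$
for which $x_c$ is constant contains all the input cells of its elements.
\end{prop}
\begin{demo}
Since $x$ takes its values in $V$, the set $S$ is a union of colors and all the
curves of $\Pc(x)$ take their values in $V$. By compactness of $x([0,\tau])$, we
can choose $\varepsilon>0$ such that every $y\in\Pc(x)$ with
$\|y-x\|_\infty<\varepsilon$ stays in $U$. The perturbations $g^w$ used below
have finite norm and depend linearly on a finite-dimensional parameter $w$. Hence
$f+g^w\to f$ as $w\to0$, and persistence applies to $f+g^w$ for all small $w$.

\medskip

\noindent{\it $\rhd$ Step 1: if $t\mapsto\xi_c(x(t))$ is not constant, then
$c\notin S$ and every cell $e\bowtie c$ satisfies $e\equiv c$.}\\
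Suppose that the conclusion fails. We define a linear map $L:X\to X_c$ as
follows. If $c\in S$, set $Lz=z_c$. Otherwise, take a cell $e\bowtie c$ with
$e\not\equiv c$ and set $Lz=z_c-z_e$. In both cases,
\begin{equation}\label{eq_L}
LE_c=\id\qquad\text{and}\qquad t\mapsto Ly(t)\text{ is constant for all }y\in\Pc(x).
\end{equation}

A non-constant continuous curve takes infinitely many values, so there are times
$t_0,\ldots,t_d\in[0,\tau]$ for which the points $q_i=\xi_c(x(t_i))$ are distinct.
After reducing $\varepsilon$, choose smooth functions $\theta_j:Y_c\to\RR$ such
that $\theta_j=\delta_{ij}$ on the ball of center $q_i$ and radius $\varepsilon$.
For $w=(w_0,\ldots,w_d)\in(X_c)^{d+1}$, set
$$\phi^w=\sum_{j=0}^d\theta_jw_j\qquad\text{and}\qquad g^w=G_c\phi^w.$$
For every small $w$, the vector field $f+g^w$ has a solution $y\in\Pc(x)$ with
$\|y-x\|_\infty<\varepsilon$. By \eqref{eq_perturb},
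$$\dot y=f(y)+E_c\,\phi^w(\xi_c(y)).$$
Apply $L$ and use \eqref{eq_L}, then insert the result in the equation. We obtain
\begin{equation}\label{eq_over}
\phi^w(\xi_c(y))=-Lf(y)\qquad\text{and}\qquad\dot y=f(y)-E_cLf(y).
\end{equation}
The vector field $f-E_cLf$ is of class $\Cc^1$ and does not depend on $w$. Let
$\Phi_t$ be its local flow and let $\Omega\subset X$ be the set of initial data
whose solution exists on $[0,\tau]$. The set $\Omega$ is open and the maps
$\Phi_{t_i}$ are of class $\Cc^1$ on it, see \cite[Chapter V]{Hartman}. Since
$\|\xi_c(y(t_i))-q_i\|<\varepsilon$, the equations \eqref{eq_over} give
$$w_i=-Lf\big(\Phi_{t_i}(y(0))\big),\qquad i=0,\ldots,d.$$
Thus every small $w$ is in the image of the $\Cc^1$ map
$$z\in\Omega\subset\RR^d~\longmapsto~
\big(-Lf(\Phi_{t_i}(z))\big)_{0\leq i\leq d}\in(X_c)^{d+1}.$$
As $(d+1)d_c>d$, this contradicts Lemma~\ref{lemma_dim}.

\medskip

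Step 1 has two consequences. If $c\in S$, then $\xi_c(x(\cdot))$ is constant,
which means that the input cells of $c$ are in $S$. If $c\notin S$, then
$\xi_c(x(\cdot))$ is not constant, so the color of $c$ is a single class of
$\equiv$. Only the colors contained in $S$ are left, and we may assume that
$S\neq\emptyset$.

\medskip

\noindent{\it $\rhd$ Step 2: each color contained in $S$ is a single class of
$\equiv$.}\\
Let $R$ consist of one cell from each class of $\equiv$ contained in $S$. Set
$$X_R=\prod_{c\in R}X_c\qquad\text{and}\qquad
V_S=\{z\in V~:~z_e=0\text{ for all }e\notin S\}.$$
For $w\in X_R$, let $g^w=\sum_{c\in R}G_cw_c$, where $w_c$ is viewed as a constant
function on $Y_c$. By \eqref{eq_perturb}, we have $(g^w)_c=w_c$ on $U$ for all
$c\in R$.

For every small $w$, the vector field $f+g^w$ has a solution $y\in\Pc(x)$ staying
in $U$. Let $z\in V_S$ be obtained from $y(0)$ by setting the components outside
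$S$ to zero. For $c\in R$, the function $y_c$ is constant, and
$\xi_c(z)=\xi_c(y(0))$ because $c$ and its input cells are in $S$. Therefore
$$0=\dot y_c(0)=f_c(z)+w_c.$$
Thus every small $w\in X_R$ is in the image of the $\Cc^1$ map
$z\in V_S\mapsto(-f_c(z))_{c\in R}$, and Lemma~\ref{lemma_dim} gives
$\dim X_R\leq\dim V_S$. Now the color of a cell $c\in S$ contributes $d_c$ to
$\dim V_S$. If it splits into $r\geq1$ classes of $\equiv$, it contributes $rd_c$
to $\dim X_R$. Hence $r=1$ for each of these colors.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{th_main}]
Let $\Gg$ be given by Proposition~\ref{prop_persist}, let $f\in\Gg$ and let $x$ be
a solution on $J$. Translating the time, we may assume that $0\in J$ and that the
number of colors of $\bowtie_{x(t)}$ is maximal at $t=0$. Set $p=x(0)$, and let
$\bowtie$, $V$ and $U$ be associated with $p$ as in Section~\ref{sect_perturb}.
Cells with distinct states at $t=0$ keep distinct states for small $t$. By
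maximality, no color of $\bowtie$ can then split, so $x(t)\in V$ for small $t$.
Hence $x([0,\tau])\subset U$ for some rational $\tau>0$. The restriction of $x$ to
$[0,\tau]$ is persistent, and $\bowtie$ is balanced by
Proposition~\ref{prop_balanced}.

It remains to see that ${\bowtie_{x,J}}={\bowtie}$. If $c\bowtie e$, there is now
some $\beta\in B_{\bowtie}(c,e)$, and \eqref{eq_dichotomy} gives
$$f_e(z)=\hat f_c(\beta^*\xi_e(z))=\hat f_c(\xi_c(z))=f_c(z)
\qquad\text{for all }z\in V.$$
So $f$ restricts to a vector field on $V$. By uniqueness of solutions, the set
$\{t\in J:x(t)\in V\}$ is open. It is also closed in $J$ and contains $0$, so it
is equal to $J$. Thus $c\bowtie e$ implies $c\bowtie_{x,J}e$, and the converse
follows by taking $t=0$.
\end{demo}

\section{Further results and discussions}

\subsection{Stationary cells, rigidity and phase shifts}

The same generic set gives the observation property of
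\cite[Proposition 5.2]{JP}.

\begin{coro}
Let $\Gg$ be as in Proposition~\ref{prop_persist}, let $f\in\Gg$ and let $x$ solve
$\dot x=f(x)$ on an open interval $J$. If $x_c$ is constant on $J$, then so is
$x_e$ for every input cell $e$ of $c$.
\end{coro}
\begin{demo}
Otherwise, shrink $J$ so that $\dot x_e$ does not vanish on it. As in the first
paragraph of the proof of Theorem~\ref{th_main}, Proposition~\ref{prop_balanced}
applies on a subinterval of $J$. There, we have $c\in S$ and $e\notin S$, a
contradiction.
\end{demo}

In \cite[Sections 7.1 and 7.2]{JP}, the results on rigid synchrony, phase shifts
and periodic cells are deduced from the statement of Theorem~\ref{th_main},
applied to $\Gc$ or to two disjoint copies of $\Gc$. They are therefore
independent of transversality theory as well.

\subsection{Other topologies}

The metric of $\Cc^k_\Gc$ was used in two places. In
Proposition~\ref{prop_persist}, convergent sequences have to converge uniformly on
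compact sets. In Proposition~\ref{prop_balanced}, $f+g^w$ has to tend to $f$ as
$w\to0$, where $g^w$ is smooth and linear in $w$. Both facts hold for the
metrizable topology of $\Cc^k$ convergence on compact sets, for any
$1\leq k\leq\infty$. The above proof thus gives Theorem~\ref{th_main} in these
topologies too.

\begin{thebibliography}{99}

\bibitem{Aeyels} D.~Aeyels, \emph{Generic observability of differentiable
systems}, SIAM J. Control Optim. 19 (1981), 595--603.

\bibitem{Fort} M.~K.~Fort, Jr., \emph{Essential and non essential fixed points},
Amer. J. Math. 72 (1950), 315--322.

\bibitem{GRW} M.~Golubitsky, D.~Romano and Y.~Wang, \emph{Network periodic
solutions: full oscillation and rigid synchrony}, Nonlinearity 23 (2010),
3227--3243.

\bibitem{GST} M.~Golubitsky, I.~Stewart and A.~T\"or\"ok, \emph{Patterns of
synchrony in coupled cell networks with multiple arrows}, SIAM J. Appl. Dyn.
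Syst. 4 (2005), 78--100.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New
York, 1964.

\bibitem{Henry} D.~Henry, \emph{Perturbation of the Boundary in Boundary-Value
Problems of Partial Differential Equations}, London Math. Soc. Lecture Note Ser.
318, Cambridge University Press, 2005.

\bibitem{RJ} R.~Joly, \emph{Observation and inverse problems in coupled cell
networks}, Nonlinearity 25 (2012), 657--676.

\bibitem{JP} R.~Joly and M.~Percie du Sert, \emph{Generic balanced synchrony
patterns in network dynamics}, Port. Math.; arXiv:2510.08187. Statement numbers
refer to the arXiv version.

\bibitem{Maxime} M.~Percie du Sert, \emph{R\'esultats de g\'en\'ericit\'e pour des
r\'eseaux}, PhD thesis, Universit\'e Paris-Sud, 2014.

\bibitem{Stewart_eq} I.~Stewart, \emph{Overdetermined constraints and rigid
synchrony patterns for network equilibria}, Port. Math. 77 (2020), 163--196.

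\bibitem{Stewart} I.~Stewart, \emph{Overdetermined ODEs and rigid periodic states
in network dynamics}, Port. Math. 79 (2022), 85--161.

\bibitem{SGP} I.~Stewart, M.~Golubitsky and M.~Pivato, \emph{Symmetry groupoids
and patterns of synchrony in coupled cell networks}, SIAM J. Appl. Dyn. Syst. 2
(2003), 609--646.

\end{thebibliography}

\end{document}
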